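\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\a{\mathfrak{a}}
\def\d{\mathfrak{d}}
\def\e{\mathfrak{e}}
\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\E{\mathfrak{E}}
\def\N{\mathfrak{N}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\sp{\mathfrak{sp}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\qed{\hfill$\square$}

\begin{document}

\baselineskip=15pt
\noindent {\LARGE \textbf {Compatible Lie brackets and classical
$r$-matrices on compact Lie algebras}}
\begin{center}
Claude\\
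Autonomous unpublished manuscript
\end{center}

\vskip1cm \noindent{\bf Abstract}

We classify the solutions of the classical Yang-Baxter equation with
spectral parameters for every compact simple Lie algebra, without
assuming skew-symmetry. As a special case we obtain all Lie brackets
compatible with the compact one. Apart from Sklyanin's elliptic
solution and one trigonometric family, the solutions correspond
bijectively to chains of involutions equipped with linear data. For
the exceptional algebras a chain has length at most two. For the
classical algebras other than $\so_6$ and $\so_8$ we list all longer
sequences of involutions that occur.

\newpage

\centerline{\Large\bf Introduction}
\medskip

Two Lie brackets on a vector space are called {\it compatible} if
every member of the pencil
\begin{equation}\label{pencil}
[x,y]_\lambda=\lambda[x,y]+[x,y]'
\end{equation}
is a Lie bracket. A pencil gives compatible linear Poisson structures,
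and hence commuting integrals of an Euler equation. The model example
is the bracket $xAy-yAx$ on $\so_n$, which lies behind the Manakov top
\cite{man,bol}. The search for such structures motivated Odesskii and
Sokolov \cite{os1} to study products compatible with the matrix
product, where they found families labelled by affine Dynkin diagrams.

The basic problem of the subject is to find all brackets compatible
with the bracket of a simple Lie algebra $\k$. It is part of a larger
problem, since every such bracket yields a solution of the classical
Yang-Baxter equation
\begin{equation}\label{cybe}
[r(u,w)x,r(u,v)y]=r(u,v)[r(v,w)x,y]+r(u,w)[x,r(w,v)y]
\end{equation}
of the form
\begin{equation}\label{form}
r(u,v)=\frac1{u-v}+r_0(u,v),\qquad r_0\in \End(\k)[[u,v]].
\end{equation}
We call such solutions {\it $r$-matrices}. The skew-symmetric ones are
the subject of the Belavin-Drinfeld theory \cite{bd}. The $r$-matrices
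of pencils are usually not skew-symmetric, and skew-symmetry is not
needed to construct integrable tops or spin chains \cite{gs1,skr}. The
lack of a classification in this generality was pointed out in
\cite{os2}.

The case $\k=\so_3$ was settled by Sokolov \cite{sok}. Ostapenko
\cite{ost} and Abedin \cite{ab} attached an algebraic curve to every
$r$-matrix; its genus is at most one, and in genus one the $r$-matrix
is equivalent to a skew-symmetric one \cite{ab}. Panasyuk \cite{pan}
and Abedin, Maximov and Stolin \cite{ams} obtained partial
classifications over $\C$ under the assumption of invariance under a
Cartan subalgebra.

Over $\C$ one cannot expect a final list. Indeed, let $B$ be any unital
associative algebra of dimension $n$. Its left multiplications form a
subalgebra of $\mathfrak{pgl}(B)\cong\mathfrak{sl}_n$ complementary to
the stabilizer of the line $\C1$. This splitting remembers $B$, and
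every splitting into two subalgebras gives a pencil.

In this paper we solve both problems, with no symmetry or genericity
assumption, when $\k$ is {\it compact}. This is the case that occurs in
rigid body dynamics and for Hermitian spin Hamiltonians. The main
result is Theorem 1.1. With two explicit exceptions, an $r$-matrix
comes from holomorphic functions on the upper half-plane whose boundary
values on consecutive intervals lie in prescribed real forms of
$\k\otimes\C$. The real forms are given by involutions $s_1,\dots,s_m$
of $\k$, subject to a finite-dimensional transversality condition. We
then show that $m\le2$ for the exceptional algebras and determine the
sequences with $m\ge3$ for the classical algebras other than $\so_6$
and $\so_8$. For example, a pencil through a compact exceptional
algebra has at most three non-semisimple members. On $\so_n$
($n\ge5$, $n\ne6,8$) there are at most $n$, and the only pencil with
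$n$ of them is the Manakov pencil.

The proof starts from the curve of \cite{ost,ab} and from Stolin's idea
of embedding the problem in a maximal order \cite{sto}. Compactness is
then used twice. First, it makes the resulting bundle polystable, so
that the bundle carries a unitary flat connection, as in the theory of
parabolic bundles \cite{ns,ms}. Second, it makes a certain orbit in a
Grassmannian compact. This permits an argument like the one used by
Tits for compact homogeneous spaces \cite{tits}, and rules out the wild
examples.

The paper is organized as follows. In Section {\bf 1} we define chains
of involutions and state the classification. Section {\bf 2} contains
its proof. In Section {\bf 3} we determine the long chains, and in
Section {\bf 4} we apply the results to compatible brackets. Some open
questions are collected in the Conclusion.

\section{Factoring subalgebras and chains of involutions}

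Throughout, $\k$ is a compact simple real Lie algebra of dimension $N$
and $\g=\k\oplus i\k$. Complex conjugation, $\Re$ and $\Im$ in $\g$
refer to this decomposition. We often use the fact that every
automorphism of a nonzero semisimple Lie algebra has a nonzero fixed
vector.

\subsection{Factoring subalgebras}

{\bf Definition.} A real Lie subalgebra $W\subset\k((z))$ is called
{\it factoring} if $\k((z))=\k[[z]]\oplus W$. Two factoring subalgebras
are {\it equivalent} if they are related by a change of the formal
parameter $z$ and an $\R[[z]]$-linear automorphism of $\k[[z]]$.

The Taylor coefficients in $v$ of the functions $r(z,v)x$, $x\in\k$,
span a factoring subalgebra. This is a bijection between $r$-matrices
and factoring subalgebras \cite[Proposition 1.14]{ab}, and we pass
freely between the two.

Pencils fit in as follows \cite{gs2}. Since $\k$ is rigid, for a
compatible bracket there is a series $S(z)=1+Rz+\cdots$ with
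$$[S(z)x,S(z)y]=S(z)\big([x,y]+z[x,y]'\big).$$
Then $W=S(z)\,z^{-1}\k[z^{-1}]$ is factoring and $z^{-1}W\subset W$.
Conversely, a factoring subalgebra with $z^{-1}W\subset W$ determines
$S$, and then $[\cdot,\cdot]'$, by the same formulas. If
$\lambda=z^{-1}$, the algebra $W/(\lambda-p)W$ is the member
$[\cdot,\cdot]_p$ of the pencil (\ref{pencil}).

\subsection{Chains}

Let $s_1,\dots,s_m$, $m\ge0$, be automorphisms of $\k$ of order two,
and put $s_0=s_{m+1}=1$. Assume that $s_j\ne s_{j+1}$ for $0<j<m$ and
that all products $s_js_{j+1}$ have finite order. Put
$$
\k_j=\k^{s_j},\qquad \e_j=\k_j\cap\k_{j+1},\qquad
\m_j=\{x\in\k:\ s_jx=s_{j+1}x=-x\}.
$$

{\bf Definition.} These involutions and a subalgebra
$\h\subset\e_0\oplus\dots\oplus\e_m$ form a {\it chain of length $m$}
if the following hold.

{\bf A.} $\h$ contains the ideal $[\m_j,\m_j]$ of $\e_j$ for every $j$.

{\bf B.} The map
$\partial(x_0,\dots,x_m)=(x_1-x_0,\dots,x_m-x_{m-1})$ is a bijection
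from $\h$ to $\k_1\oplus\dots\oplus\k_m$.

\noindent An automorphism of finite order is {\it normalized} if its
Kac coordinates \cite[Ch.~8]{kac} are all $0$ or $1$. A chain is
normalized if all $s_js_{j+1}$ are normalized.

The map $\partial$ is the difference of two homomorphisms. Hence all
solutions of {\bf B} are described by the next statement.

{\bf Proposition 1.1.} Let $\alpha,\beta:\h\to\E$ be homomorphisms of
compact Lie algebras. The map $\beta-\alpha$ is bijective if and only
if it induces a bijection of the abelianizations, and the simple ideals
of $\h$ and $\E$ can be numbered $\h^1,\dots,\h^k$ and
$\E^1,\dots,\E^k$, in order of non-increasing dimension, so that

{\bf 1.} $\alpha(\h^j)$ and $\beta(\h^j)$ lie in $\E^1+\dots+\E^j$;

{\bf 2.} one of the two induced maps $\h^j\to\E^j$ is an isomorphism
and the other is zero.

{\bf Proof.} These conditions make $\beta-\alpha$ triangular with
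invertible diagonal, so they are sufficient.

Let $\beta-\alpha$ be bijective. Then $(\alpha,\beta)\h$ is
complementary to the diagonal in $\E\oplus\E$. By Ozeki's theorem
\cite{oz,kos}, a compact Lie algebra which is the vector space direct
sum of two subalgebras is isomorphic to their product. So $\h\cong\E$.
It follows that $\beta-\alpha$ is bijective on the derived algebras and
on the abelianizations. Group the simple ideals by isomorphism type. A
nonzero homomorphism of simple algebras is an isomorphism or raises the
dimension. Therefore $\beta-\alpha$ is block triangular with square
diagonal blocks, and it suffices to treat one block.

In one block, each simple ideal of $\E$ receives a nonzero map from at
most one simple ideal of $\h$ under $\alpha$, and from at most one
under $\beta$. We obtain a graph whose vertices are the ideals of $\h$
and whose edges are the ideals of $\E$; an edge may lack an end. By
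bijectivity, each component has as many vertices as edges. If no end is
missing in a component, it has exactly one cycle, and a fixed vector of
the holonomy along this cycle extends to an element of
$\ker(\beta-\alpha)$. So each component is a tree with one extra edge
that has a free end. Match each vertex with the edge leading towards
the free end, and number the pairs starting from the leaves. \qed

Given a chain, choose real numbers $p_0<\dots<p_m$ and put
$p_{-1}=-\infty$, $p_{m+1}=+\infty$. Let $P$ be the real Lie algebra of
continuous $\g$-valued functions $f$ on the half-plane
$\Im\lambda\ge0$ which are holomorphic inside, grow at most
polynomially, and satisfy
\begin{equation}\label{bc}
\overline{f(\lambda)}=s_jf(\lambda)\qquad\hbox{for}\quad
p_{j-1}<\lambda<p_j,\quad 0\le j\le m+1.
\end{equation}
By the reflection principle, $f$ has a Puiseux expansion at $p_j$ with
constant term in $\e_j\oplus i\m_j$. It also has a Laurent expansion in
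$z=1/\lambda$, which embeds $P$ in $\k((z))$. The constants in $P$ form
the algebra $\a=\k_0\cap\dots\cap\k_m$. Put
\begin{equation}\label{W0}
W_0=\{f\in P:\ (\Re f(p_0),\dots,\Re f(p_m))\in\h\}.
\end{equation}
Condition {\bf A} makes $W_0$ a subalgebra.

{\bf Definition.} A {\it twist} is a linear map $\chi:W_0\to\a$ such
that

{\bf 1.} $\chi(f)$ depends only on the $\Im f(p_j)$ and on finitely
many higher Puiseux coefficients of $f$ at the $p_j$;

{\bf 2.} the image $\t$ of $\chi$ is abelian and normalizes $W_0$, and
$\chi([\t+W_0,W_0])=0$.

\noindent For a twist we put
\begin{equation}\label{W}
W=\{f+\chi(f):\ f\in W_0\}.
\end{equation}
For maps into a fixed abelian subalgebra normalizing $W_0$, the
conditions are linear. This operation is a relative of the familiar
freedom in the Cartan part of an $r$-matrix \cite{bd}.

\subsection{The classification}

{\bf Theorem 1.1.} For any chain, points and twist, the subalgebra
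(\ref{W}) is factoring. Up to equivalence, the $r$-matrices of $\k$ are
exactly the following.

{\bf I.} The $r$-matrices of the subalgebras (\ref{W}) with normalized
chains. Two of them are equivalent if and only if their data are
related by an automorphism of $\k$ and a real affine change of
$\lambda$. A decreasing change of $\lambda$ reverses the chain.

{\bf II.} The trigonometric $r$-matrices
\begin{equation}\label{trig}
r(u,v)=\sum_{j=0}^{h-1}\cot\Big(u-v-\frac{\pi j}h\Big)\,c^j+D\,\Pi .
\end{equation}
Here $c$ is a Coxeter automorphism, inner or outer (all Kac coordinates
equal $1$), $h$ is its order, $\Pi$ is the orthogonal projection onto
$\k^c$, and $D\in\End(\k^c)$ is arbitrary.

{\bf III.} For $\k=\su_2$ only, Sklyanin's $r$-matrices \cite{skl}
$$r(u,v)\,e_a=\sqrt{\wp(u-v)-\epsilon_a}\;e_a,\qquad a=1,2,3.$$
Here $e_a$ is an orthonormal basis, and $\wp$ is the Weierstrass
function of a rectangular lattice with values $\epsilon_a$ at the
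half-periods.

\medskip
{\bf Example 1.1.} Let $m=0$ and $p_0=0$. Then $\h=0$ and
$W_0=\lambda\k[\lambda]$. We obtain $r=\frac1{u-v}+D$, where
$D\in\End(\k)$ satisfies $[Dx,Dy]=0$ and $D[Dx,y]=0$.

{\bf Example 1.2.} For $m=1$ the involution $s_1$ is arbitrary, and
$\h$ is any subalgebra of $\k_1\oplus\k_1$ complementary to the
diagonal. The choice $\h=0\oplus\k_1$ gives the well-known pencil of a
symmetric pair.

{\bf Example 1.3.} Let $m=2$, and let $\m_1$ be abelian, as it is for
two involutions in general position. Then $\h=\k_1\oplus0\oplus\k_2$
defines a chain.

{\bf Example 1.4.} Let $\k=\so_n$, $m=n-1$, and let $s_j$ change the
signs of the first $j$ coordinates. Then $\a=0$ and $\h=\oplus_j\e_j$.
With $A={\rm diag}(p_0,\dots,p_{n-1})$ we have
$$W=P=\sqrt{\lambda-A}\;\so_n[\lambda]\,\sqrt{\lambda-A}.$$
This is the Manakov pencil $x(\lambda-A)y-y(\lambda-A)x$.

\section{Proof of the classification}

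\subsection{The curve and its models}

Fix a factoring subalgebra $W$, and let
$O=\{\phi\in\R((z)):\phi W\subset W\}$. The following lemma is known
\cite{ost,ab}; we include its short proof.

{\bf Lemma 2.1.} The fraction field $F$ of $O$ is the function field of
a smooth projective real curve $X$, and $\R((z))$ is its completion at
a real point $\infty$. The ring $O$ has finite codimension in
$\R[X\setminus\infty]$, and $W$ is a finitely generated $O$-module. The
Lie algebra $G=FW$ satisfies $G\otimes_F\R((z))=\k((z))$.

{\bf Proof.} The operators $\ad x$ generate $\End(\k)$, and $W$ has an
element with leading term $z^{-d}x$ for all $x\ne0$ and $d\ge1$. So for
any nonzero $E\in\End(\k)$ and all large $d$, the associative algebra
generated by $\ad W$ has an element with leading term $z^{-d}E$.
Substitute such elements into a multilinear central polynomial for
$N\times N$ matrices \cite{raz}. The results are scalars, so $O$ has
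elements with poles of all large orders. Also $O\cap z\R[[z]]=0$,
because $W\cap\k[[z]]=0$.

Let $\phi\in O$ have a pole of order $d>0$. Leading terms show that $O$
and $W$ are free $\R[\phi]$-modules of ranks $d$ and $Nd$. Hence
$[F:\R(\phi)]=d$, the function $\phi$ has no pole except $\infty$, and
$\dim_FG=N$. All assertions follow. \qed

For $p\in X$ the completion $F_p$ is $\R((t))$ or $\C((t))$. Put
$G_p=G\otimes F_p$. Let $\overline F_p$ be the field of complex Puiseux
series and $\overline O_p$ its valuation ring. By a {\it lattice} at
$p$ we mean a Galois invariant $\overline O_p$-subalgebra
$\Lambda_p\subset G\otimes\overline F_p$ isomorphic to
$\g\otimes\overline O_p$. The generator of the Galois group over
$\C((t))$ acts on the reduction $\g$ of $\Lambda_p$ by an automorphism
of finite order, the {\it local monodromy}.

We use the following standard facts of Bruhat-Tits theory
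\cite{bt,kp}. Lattices correspond bijectively to the rational points of
the building of $G_p$. For real $p$ this building is the fixed locus of
conjugation in the building over $\C((t))$. The parahoric subalgebra
$\p_p=\Lambda_p\cap G_p$ determines the facet of the point, and depends
only on this facet. The Kac coordinates of the local monodromy are
proportional to the values of the simple affine roots over $\C((t))$ at
the point. Thus each facet has exactly one point with normalized
monodromy. Finally, a group acting on a building with bounded orbits
has a fixed point, and any two points lie in a common apartment.

{\bf Definition.} A {\it model} of $W$ is a choice of lattices
$\Lambda_p$ such that $W\subset\Lambda_p$ for $p\ne\infty$ and
$\Lambda_\infty$ is generated by $\k[[z]]$. We write $P$ for the
algebra of all $f\in G$ lying in every $\Lambda_p$ with $p\ne\infty$.

At almost all points the Killing form is unimodular on the span of $W$.
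There $\Lambda_p$ is generated by $W$.

{\bf Lemma 2.2.} Models exist.

{\bf Proof.} Let $L\subset G_p\otimes_{F_p}\C((t))$ be the
$\C[[t]]$-span of $W$, where $p\ne\infty$. Consider the group generated
by $\mathop{\rm Aut}L$ and, if $p$ is real, by conjugation. It has
bounded orbits in the building, so it fixes a point, and hence the
normalized point of its facet. Let $\Lambda_p$ be the corresponding
lattice. For $y\in L$ and $a\in\C$, the operator $\exp(a\ad y)$
converges modulo each power of $t$ and is an automorphism of $L$. So it
preserves $\Lambda_p$. Differentiating in $a$ gives
$[y,\Lambda_p]\subset\Lambda_p$. Since $\g$ has no centre,
$y\in\Lambda_p$. \qed

\subsection{The flat connection}

Fix a model. Take $\phi\in F$ with $\phi(\infty)=1$ and with simple
zeros at the points of nontrivial local monodromy. Let $e$ be divisible
by the orders of all local monodromies. Let $Y$ be the compact Riemann
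surface with function field $F(i,\phi^{1/e})$, and let $\Delta$ be the
Galois group of this field over $F$. It acts on $Y$ by holomorphic and
antiholomorphic maps. The lattices define a $\Delta$-equivariant
holomorphic bundle $\cal V$ of Lie algebras on $Y$ with fibre $\g$. The
algebra $P$ consists of its invariant meromorphic sections with poles
only over $\infty$. Fix a point $y_0$ over $\infty$. Its stabilizer has
order two and acts on the fibre by conjugation with respect to $\k$.

{\bf Lemma 2.3.} There is a unique $\Delta$-invariant local system
$\K\subset\cal V$ of real Lie algebras with fibre $\k$ at $y_0$ such
that ${\cal V}=\K\otimes_\R{\cal O}_Y$.

{\bf Proof.} The Killing form makes $\cal V$ self-dual, so
$\deg{\cal V}=0$. A $\Delta$-invariant subbundle ${\cal V}'$ is spanned
by an $F$-subspace of $G$. The Killing form is anisotropic on
$\k((z))$, hence nondegenerate on this subspace. So the map
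${\cal V}'\to{\cal V}'^*$ is injective and $\deg{\cal V}'\le0$. In case
of equality the map is an isomorphism, and
${\cal V}={\cal V}'\oplus{\cal V}'^\perp$.

Applied to the maximal destabilizing subbundle, this shows that
$\cal V$ is semistable. Applied to the socle, it shows that $\cal V$ is
polystable. By the Narasimhan-Seshadri theorem \cite{ns}, $\cal V$ has
a flat connection with unitary holonomy. Holomorphic maps between
unitary flat bundles are flat. Hence the connection is unique, is
$\Delta$-invariant, and preserves the bracket.

Parallel transport combined with the action of $\Delta$ gives a
relatively compact group of automorphisms of the real Lie algebra $\g$,
the fibre at $y_0$. This group commutes with the conjugation in some
compact real form. It also contains the conjugation in $\k$. Commuting
Cartan involutions coincide, so the group preserves $\k$. Parallel
transport of $\k$ gives $\K$. \qed

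From now on we use the flat trivialization near $y_0$; this replaces
$W$ by an equivalent subalgebra. Let $\Sigma=Y/\Delta$. It is the
quotient of $X(\C)$ by conjugation, a surface with boundary $X(\R)$.
Let $\cal K$ be the sheaf on $\Sigma$ of invariant sections of $\K$,
and put $\a=H^0(\Sigma,{\cal K})\subset\k$. The next lemma uses only
$\K$, and not $W$.

{\bf Lemma 2.4.} We have $P\cap\k[[z]]=\a$ and
$\k((z))/(P+\k[[z]])\cong H^1(\Sigma,{\cal K})$.

{\bf Proof.} The kernel and cokernel of $P\to\k((z))/\k[[z]]$ are
$H^0(Y,{\cal V})^\Delta$ and $H^1(Y,{\cal V})^\Delta$. A holomorphic
section of $\cal V$ is flat. If it is invariant, its value at $y_0$
lies in $\k$, so it is a section of $\K$. The natural map
$H^1(Y,\K)\to H^1(Y,{\cal V})$ sends a real harmonic form to its
$(0,1)$-part. By Hodge theory it is bijective. It commutes with
$\Delta$, and we take invariants. \qed

Since $W\subset P$ is factoring, we conclude that
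\begin{equation}\label{compl}
H^1(\Sigma,{\cal K})=0,\qquad P=\a\oplus W.
\end{equation}

{\bf Lemma 2.5} (cf. \cite{ab}). Either $X=\mathbb P^1$ or $W$ is of
type {\bf III}.

{\bf Proof.} The invariant sections of $\cal V$ form a vector bundle
$\cal P$ on $X$ with $H^1=0$. The Killing form embeds $\cal P$ in its
dual, so $\deg{\cal P}\le0$. By the Riemann-Roch theorem,
\begin{equation}\label{rr}
\dim\a=\deg{\cal P}+N(1-g_X).
\end{equation}
If $g_X>0$, then $g_X=1$, $\a=0$ and $\deg{\cal P}=0$. So $W=P$, the
Killing form is unimodular on $\cal P$, and all local monodromies are
trivial. The surface $\Sigma$ is a M\"obius band or an annulus. Let $c$
be the monodromy along its core. For the M\"obius band we would have
$\a=\k^c\ne0$.

For the annulus, the reflection in the boundary circle not containing
$\infty$ acts by an automorphism $s$ with $s^2=1$ and $sc=cs$. Since
$(\k^s)^c=\a=0$, the algebra $\k^s$ is abelian. This forces
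$\k=\su_2$, and $s,c$ are half-turns about orthogonal axes. Thus $W$
consists of the real functions $\sum f_ae_a$ with poles on a
rectangular lattice, where $f_1,f_2,f_3$ transform by the three
nontrivial sign characters of the lattice. This is the subalgebra of
Sklyanin's $r$-matrix. \qed

\subsection{The normalizer}

Let $X=\mathbb P^1$ with coordinate $\lambda$. Then $\Sigma$ is the
closed upper half-plane together with $\infty$. Mark finitely many
points of $\Sigma\setminus\infty$, including at least one real point
and all points of nontrivial local monodromy. Let $p_0<\dots<p_m$ be
the real ones. Let $I$ be a simple path which runs along $[p_0,p_m]$
and then through the nonreal marked points. We view $I$ as a graph
whose vertices are the marked points.

On $\Sigma\setminus I$ the sheaf $\cal K$ is constant with stalk $\k$.
We extend this trivialization to $I$ from its left side. The reflection
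in $(p_{j-1},p_j)$ then acts by an automorphism $s_j$ with $s_j^2=1$.
For the moment $s_j=1$ and $s_j=s_{j+1}$ are allowed. For $p=p_j$ put
$\e_p=\e_j$ and $\m_p=\m_j$. For a nonreal marked point $p$ with local
monodromy $c$ put $\e_p=\m_p=\k^c$. Let $\e=\oplus\e_p$ and
$\m=\oplus\m_p$.

The stalk of $\cal K$ at a vertex $p$ is $\e_p$. On an edge it is
$\k_j$ if the edge is $(p_{j-1},p_j)$, and $\k$ otherwise. Let $\E$ be
the direct sum of the edge stalks. The space $\Sigma\setminus I$ is
homeomorphic to a closed half-plane, which has no cohomology with
compact support. Hence $H^0(\Sigma,{\cal K})$ and
$H^1(\Sigma,{\cal K})$ are the kernel and cokernel of the difference
map $\partial:\e\to\E$.

Let $\phi\in\R[\lambda]$ have the marked points as its zeros in
$\Sigma$. Puiseux expansion at these points gives
$$
\widetilde P=P/\phi P=\l\oplus\u,\qquad \l=\e\oplus i\m .
$$
Here $\l$ consists of the constant terms, and the nilpotent ideal $\u$
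of the terms with positive exponents. The algebra $\l$ is reductive,
with Cartan decomposition $\e\oplus i\m$, and $\a=\ker\partial\subset\e$.

For a subalgebra $\h$ with $[\m,\m]\subset\h\subset\e$, let $W_0$ be
the preimage of $\h\oplus i\m\oplus\u$ in $P$. By Lemma 2.4, $W_0$ is
factoring if and only if $\partial$ is onto and $\e=\a\oplus\h$, that
is, if and only if $\partial:\h\to\E$ is bijective. Twists are defined
as before. For a twist, the commutator of $f+\chi(f)$ and $f'+\chi(f')$
lies in $\ker\chi$. So (\ref{W}) is a subalgebra, and it is again
complementary to $\a$ in $P$.

Every chain defines a local system $\K$ on a cyclic cover $Y$ as above,
and its algebra $P$ is given by (\ref{bc}). Thus we have proved the
first assertion of Theorem 1.1.

We return to an arbitrary $W$ with $X=\mathbb P^1$. Choose a model for
which $\dim P/W$ is {\it minimal}. Moving within the facets does not
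change $P$, so we may assume that all local monodromies are normalized.
The $O$-module $P/W$ is finite-dimensional. Hence, after marking more
points, we may choose $\phi$ with $\phi P\subset W$. Let
$\widetilde W=W/\phi P$, and let $\N$ be its normalizer in
$\widetilde P$.

{\bf Lemma 2.6.} The algebra $\N$ contains $i\m\oplus\u$.

{\bf Proof.} The connected group generated by $\exp\ad\widetilde P$
acts on the Grassmannian of $\widetilde P$. Let $\Omega$ be the orbit
of $\widetilde W$. The connected group $A$ with Lie algebra $\a$ is
compact, being the identity component of a centralizer in
$\mathop{\rm Aut}\k$. We have $\widetilde P=\a+\widetilde W$, and
$\widetilde W$ normalizes itself. So the $A$-orbit of $\widetilde W$ is
open in $\Omega$. It is also compact, and therefore equals $\Omega$.

Let $\f$ be a maximal abelian subspace of $i\m$. Let $\l^\beta$ be the
restricted root spaces and $\l^0$ the centralizer of $\f$ in $\l$. The
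subalgebra $\f+\sum_{\beta>0}\l^\beta+\u$ acts on $\widetilde P$ by
real triangular matrices. A connected real triangular group has a fixed
point in every nonempty compact invariant subset of a real projective
space \cite{vin}. (For a one-parameter group take the limit of an
orbit, and then use induction along a normal series.) So this
subalgebra fixes a point of $\Omega$. After conjugating $\f$ and the
positive roots by an element of $A$, it lies in $\N$.

In particular $\N=(\N\cap\l)\oplus\u$, and $\N\cap\l$ is a sum of
$\f$-weight spaces. Suppose that $0\ne y\in\N\cap\l^{-\beta}$ with
$\beta>0$. Then $y$ and $\bar y\in\l^\beta$ generate a copy of
$\mathfrak{sl}_2(\R)$ in $\N$. Its Weyl element preserves $\N$ and
interchanges $\l^\beta$ and $\l^{-\beta}$. So $\l^{-\beta}\subset\N$.
It follows that $\q=(\N\cap\l)+\l^0$ is a subalgebra. It contains a
minimal parabolic subalgebra, and hence
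$$\q=\l^0\oplus\bigoplus_{\beta(\xi)\ge0}\l^\beta$$
for some integral combination $\xi=(\xi_p)\in\f$ of coroots.

Each $\xi_p$, viewed as a constant Puiseux series, is an element of
$\p_p$ for which $\ad\xi_p$ is diagonalizable with integer eigenvalues.
For rational $\delta>0$ put $\Lambda_p'=t^{-\delta\ad\xi_p}\Lambda_p$.
This is again a lattice. A term $t^\nu x$ with $[\xi_p,x]=kx$ lies in
$\Lambda'_p$ if and only if $\nu+\delta k\ge0$. For small $\delta$, and
for the exponents $\nu$ that occur in $G_p$, this means that $\nu>0$,
or that $\nu=0$ and $k\ge0$. So the new algebra $P'$ is the preimage of
$\q\oplus\u$ in $P$. It contains $W$, and minimality gives $\q=\l$.

Thus $\N$ contains $\f$ and all $\l^\beta$, and therefore $i\m$. \qed

{\bf Lemma 2.7.} Put $\h=\widetilde W\cap\e$. Then $[\m,\m]\subset\h$,
the map $\partial:\h\to\E$ is bijective, and $W$ is a twist of $W_0$.

{\bf Proof.} By (\ref{compl}) we have $\N=\d\oplus\widetilde W$ with
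$\d=\N\cap\a$. The projection $\pi:\N\to\d$ is a homomorphism. If $x$
lies in $i\m$ or in $\u$, then $\ad x$ has real eigenvalues on $\N$,
and hence on its quotient $\d$. Since $\d$ is compact, $\pi(x)$ is
central in $\d$. In particular $\pi([\m,\m])=0$, so $[\m,\m]\subset\h$.

We have $\N\cap\e=\d\oplus\h$. By Lemma 2.6 it follows that
$\N=\d\oplus\widetilde W_0$, where
$\widetilde W_0=\h\oplus i\m\oplus\u$ is an ideal of $\N$. Hence
$P=\a\oplus W_0$, so $W_0$ is factoring and $\partial|_\h$ is
bijective. The map $\chi=-\pi|_{\widetilde W_0}$ vanishes on $\h$, and
its image is central in $\d$. So $\chi$ is a twist, and
$\widetilde W=\ker\pi$ is its graph. \qed

\subsection{Removal of superfluous points}

Suppose that the local monodromy at a marked point $p$ is trivial and
that $\e_p\subset\h$. Then $\p_p=\l_p[[t]]$ with $\l_p$ simple. The
corresponding summand of $\widetilde P$ lies in $\widetilde W_0$ and is
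perfect, so $\chi$ vanishes on it. Hence $p$ imposes no condition on
$W$, and we may remove it. This applies to every nonreal point with
trivial monodromy and to every real point with $s_j=s_{j+1}\ne1$, since
there $[\m_p,\m_p]=\e_p$.

Call a vertex or an edge of $I$ {\it full} if its stalk is $\k$. Let
there be $a$ full edges and $b$ full vertices. By Proposition 1.1, $\h$
has exactly $a$ ideals isomorphic to $\k$. They project nontrivially
only to full vertices, and two of them cannot project nontrivially to
the same vertex. So $a\le b$. Deleting the full edges cuts $I$ into
$a+1$ pieces, and each full vertex is one of these pieces. So
$b\le a+1$.

If $b=a+1$, then all vertices are full and $\h\cong\k^a$. This
subalgebra of $\k^{a+1}$ is defined by one equation, either $x_p=0$ or
$x_p=\sigma x_{p'}$ with $\sigma\in\mathop{\rm Aut}\k$. In the second
case a fixed vector of $\sigma$ gives a nonzero element of
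$\h\cap\ker\partial$, which is impossible. In the first case $p$ is
real, because $[\m,\m]\subset\h$. All other points can be removed, and
we obtain the chain of length zero.

If $b=a$, then $\e_p\subset\h$ for all full vertices. We remove them,
and one piece remains. Suppose that it consists of real points. They
are joined by edges with $s_j\ne1$. Removing the points with
$s_j=s_{j+1}$, we obtain a normalized chain, so $W$ is of type {\bf I}.

Otherwise the piece is a single nonreal point $q$ with monodromy
$c\ne1$. Then $\a=\k^c=\e_q$. Hence $\h=0$, and $[\m_q,\m_q]=0$ means
that $\k^c$ is abelian. Being normalized, $c$ is a Coxeter
automorphism. The ideal $\u$ is generated by the simple root vectors of
the corresponding affine algebra, on which $i\k^c$ acts with nonzero
weights. So $[\widetilde W_0,\widetilde W_0]=\u$, and the twists are
the arbitrary linear maps $\Im f(q)\mapsto\chi(f)$ of $\k^c$ to itself.
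Put $e^{2ihu}=(\lambda-q)/(\lambda-\bar q)$. Then $W_0$ consists of the
functions which are real for real $u$, have poles only at multiples of
$\pi/h$, and satisfy
$$f(u+\pi/h)=cf(u),\qquad f(i\infty)\in i\k^c.$$
Its $r$-matrix is the sum in (\ref{trig}), and the twist adds $D\Pi$.
Conversely, all these subalgebras are factoring by the criterion of
Subsection 2.3.

\subsection{Uniqueness}

Let $W$ be given by (\ref{W}). Then $\phi\R[\lambda]\subset O$ for some
polynomial $\phi$, and the degree count in Lemma 2.1 gives
$F=\R(\lambda)$. So $\lambda$ is determined by $W$ up to an affine
change. The chain provides a model of $W$, with parahoric subalgebras
$\p_p$.

{\bf Lemma 2.8.} For any other model of $W$ we have $\p_p\subset\p_p'$
for all $p$.

{\bf Proof.} At an unmarked point $p\ne\infty$ the algebra $W$
generates $\p_p$. Let $p=p_j$. Let $\n\subset\p_p$ be the ideal of
series with constant term in $[\m_j,\m_j]+i\m_j$. It lies in the
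closure of $W_0$. Since $[W_0,W_0]\subset W$, we get
$[\n,\n]\subset\p'_p$.

Choose an apartment containing the two points of the building, and let
$T$ be its split torus. The derivative $\xi$ of any cocharacter of $T$
lies in $\p_p$. Its constant term is a hyperbolic element of
$\e_j\oplus i\m_j$, hence is conjugate into $i\m_j$. So $\xi\in\n$.
Therefore the nonzero $T$-weight spaces of $\p_p$ lie in $\n$, then in
$[\n,\n]$, and then in $\p'_p$. The zero weight space of a parahoric
subalgebra is the same for all points of the apartment. \qed

So two presentations of $W$ by normalized chains have the same
parahoric subalgebras, and hence the same model. By Lemma 2.3 they have
the same local system. This determines the $s_j$ up to simultaneous
conjugation. For $m>0$ it determines the $p_j$, as the points of
nontrivial monodromy. For $m=0$ the point $p_0$ is the support of
$P/\phi P$ for the smallest $\phi$ with $\phi P\subset W$. Finally
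$\h=\widetilde W\cap\e$, and $\chi$ is read off from $W$ and
$P=\a\oplus W_0$. Conversely, an automorphism of $\k$ and an affine
change of $\lambda$ clearly induce an equivalence. Theorem 1.1 is
proved.

\section{Long chains}

{\bf Proposition 3.1.} Up to conjugation, only finitely many sequences
$s_1,\dots,s_m$ occur in the normalized chains of a given $\k$.

{\bf Proof.} By (\ref{rr}) the discriminant of the Killing form on
$\cal P$ has degree at most $2N$. For $m>0$ it vanishes at every $p_j$,
so $m<2N$. The orders of normalized automorphisms divide a fixed number
$e$. Our sequence is then a homomorphism to $\mathop{\rm Aut}\k$ from
the group $\Gamma$ with relations $s_j^2=(s_js_{j+1})^e=1$, $e$ even.
This group is an amalgam of finite groups, and
$H^1(\Gamma,\k)=\mathop{\rm coker}\partial=0$. By Weil's rigidity
theorem, the conjugacy class of the homomorphism is open in the compact
space ${\rm Hom}(\Gamma,\mathop{\rm Aut}\k)$. It is also closed, and
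this real algebraic set has finitely many components. \qed

We now find the sequences with $m\ge3$. Let $\F$ be $\R$, $\C$ or
$\mathbb H$. For a Hermitian $\F$-space $U$, write $\su(U)$ for the
corresponding orthogonal, special unitary or symplectic Lie algebra.
For $U\subset\F^n$ let $s_U$ be the conjugation by the reflection in
$U$. In the cases considered below, every involution of $\su(\F^n)$ is
the conjugation by an isometry $g$ with $g^2=\pm1$. This isometry is
$\F$-linear or, for $\F=\C$, possibly antilinear. A $\C$-linear $g$ is
scaled so that $g^2=1$. We call $g$ a reflection if it is linear and
$g^2=1$.

{\bf Theorem 3.1.} If $\k$ is $\su_2$, $\su_3$ or exceptional, then
every chain has length at most two.

Let $\k=\su(\F^n)$ be $\so_n$ with $n\ge5$, $n\ne6,8$, or $\su_n$ with
$n\ge5$, or $\sp_n$ with $n\ge3$. A sequence of $m\ge3$ involutions,
with all $s_js_{j+1}$ of finite order, occurs in a chain if and only
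if, possibly after reversal, it has the following form. We have
$s_j=s_{U_j}$ for $j<m$, where
$$0\ne U_1\subsetneq\dots\subsetneq U_{m-1}=U.$$
If $g$ induces $s_m$, and $T:U\to U$ is the orthogonal projection of
$g|_U$ to $U$, then one of the following holds.

{\bf 1.} $s_m=s_{U_m}$ with $U\subsetneq U_m\ne\F^n$.

{\bf 2.} $U\cap gU=0$, and $T$ commutes with $\su(U)$.

{\bf 3.} $\F=\R$, $m=3$, $\dim U=4$, $\dim U_1\in\{1,3\}$, $g^2=-1$,
and $T^2=-\tau^2$ with $0<\tau<1$.

\medskip
We use three properties of a chain.

{\bf (a)} The simple ideals of $\k_j$ can be ordered by non-increasing
dimension, so that each of them is the isomorphic projection of a
subalgebra which is fixed by $s_{j-1}$ or $s_{j+1}$ and lies in the sum
of this ideal and the preceding ones. In particular, the first ideal is
fixed pointwise by $s_{j-1}$ or $s_{j+1}$. This follows from
Proposition 1.1.

{\bf (b)} Every simple ideal of $[\m_j,\m_j]$ is isomorphic to an ideal
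of $\k_j$ or $\k_{j+1}$. Indeed, it is an ideal of $\h$ which maps only
to these two summands, and Proposition 1.1 applies again.

{\bf (c)} $\k_j=\k_{\le j}+\k_{\ge j}$, where
$\k_{\le j}=\k_1\cap\dots\cap\k_j$ and
$\k_{\ge j}=\k_j\cap\dots\cap\k_m$. To see this, solve $\partial x=y$
for $y$ in the $j$-th summand.

{\bf Lemma 3.1.} Let $\k$ be one of the algebras of Theorem 3.1, and
let $1<j<m$. Then $\k=\su(\F^n)$ is in the second list, and $s_j=s_U$
with $\dim U\le n/2$. Moreover, one of $s_{j\pm1}$ equals $s_{U'}$ with
$0\ne U'\subsetneq U$.

{\bf Proof.} For $\su_2$ we have $\e_{j-1}=\e_j=0$, which contradicts
(c). For the other algebras $\k_j$ is not abelian. Let $\s$ be its
first simple ideal, and let $s'$ be a neighbour of $s_j$ that fixes
$\s$. Note that $s'\ne1,s_j$.

Suppose that $\k_j^\perp$ is an irreducible real $\s$-module. Then the
centralizer of $\s$ in $\k$ is the complementary ideal in $\k_j$. So
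$s'$ preserves $\k_j$ and $\k_j^\perp$, and it acts on $\k_j^\perp$ by
$\pm1$. Since $\k_j^\perp$ generates $\k$, this is a contradiction. By
Cartan's list of symmetric pairs, the irreducibility holds in the
following cases:
\begin{itemize}
\item $\k_j$ is simple;
\item the pairs $(\so_{2l},\u_l)$ with $l\ge5$, $(\sp_n,\u_n)$ with
$n\ge3$, $(E_6,D_5+\R)$ and $(E_7,E_6+\R)$, where the module is of
complex type;
\item the pairs $(\su_3,\u_2)$, $(F_4,C_3+A_1)$, $(E_6,A_5+A_1)$,
$(E_7,D_6+A_1)$ and $(E_8,E_7+A_1)$, where it is of quaternionic type.
\end{itemize}
For $G_2$ we have $\k_j=\su_2\oplus\su_2$. The centralizer of either
factor is a group $SU(2)$, whose only involution is $s_j$. This is
again a contradiction.

There remains the case $s_j=s_U$, $\dim U\le n/2$, for the algebras of
the second list. If $\su(U^\perp)$ is simple, then $\s=\su(U^\perp)$,
after interchanging $U$ and $U^\perp$ if necessary when their
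dimensions agree. The isometry inducing $s'$ commutes with $\s$, so it
is linear and equals $\pm1$ on $U^\perp$. For $\F=\C$ we use here that
$\dim U^\perp\ge3$.

Otherwise $\F=\R$, $\dim U^\perp=4$, and $n$ is $5$ or $7$. Apply (a)
to the first of the two ideals of $\so(U^\perp)$. We obtain a
subalgebra that is fixed by a neighbour and is irreducible on
$U^\perp$. As $n$ is odd, this neighbour is induced by a reflection.
Since $\dim U<4$, the reflection preserves $U^\perp$, and so equals
$\pm1$ there.

In both cases the neighbour is $s_{U'}$ with $U'\subset U$. It differs
from $1$ and from $s_j$, so $0\ne U'\ne U$. \qed

{\bf Proof of Theorem 3.1.} The first assertion is contained in Lemma
3.1. Say that an index $j$ with $1<j<m$ points left or right according
to the neighbour provided by the lemma. The dimension of the smaller
eigenspace drops in that direction. So if $j>2$ points left, then $j-1$
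does too, and similarly on the right. After a reversal if necessary,
there is $j\ge2$ such that $2,\dots,j$ point left and $j+1,\dots,m-1$
point right. We obtain a flag $U_1\subsetneq\dots\subsetneq U_j=U$.

By (c), the compact connected group with Lie algebra $\k_{\ge j}$ has
an open orbit on the manifold of flags in $U$ of the same type as
$U_1,\dots,U_{j-1}$. So it is transitive there. In particular it is
irreducible on $U$, and every Hermitian operator on $U$ commuting with
it is scalar.

{\it The case $j<m-1$.} We have a second flag
$Z=U_{j+1}\supsetneq\dots\supsetneq U_m\ne0$. Write $\Pi_V$ for the
orthogonal projection onto $V$. The operators $\Pi_U\Pi_Z$ and
$\Pi_U\Pi_{U_m}$ are scalar on $U$. By symmetry $\Pi_Z\Pi_U$ is scalar
on $Z$. If $U$ is not orthogonal to $Z$, it follows that $\Pi_Z:U\to Z$
is bijective. Then $\Pi_{U_m}|_U$ is nonzero and not injective, so
$\Pi_U\Pi_{U_m}$ is not scalar on $U$. Hence $U\perp Z$. The subspaces
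$U_1,\dots,U_j,U_{j+1}^\perp,\dots,U_m^\perp$ form a flag, which is
case {\bf 1}.

{\it The case $j=m-1$.} The operator $T$ commutes with $\k_{\ge j}$.
Suppose that $\su(U)$ is simple. By (a), some subalgebra fixed by a
neighbour restricts onto $\su(U)$. This neighbour is not $s_{m-2}$,
because the subalgebra does not preserve $U_{m-2}$. So $T$ commutes
with $\su(U)$.

If $\su(U)$ is not simple, then $\F=\R$ and $\dim U$ is $2$ or $4$. The
operator $T$ is symmetric or skew. By irreducibility it is scalar or a
multiple of a complex structure. So it commutes with $\su(U)$ unless
$\dim U=4$ and $T^2=-\tau^2\ne0$. In that case $U(2)$ must be
transitive on the flags of the given type in $\R^4$. For reasons of
dimension the flag is a single subspace, and it is not a plane, since
complex lines are special among planes. Hence $m=3$ and $\dim U_1$ is
$1$ or $3$.

In all cases $T^*T$ is scalar, so either $U\cap gU=0$ or $gU=U$. The
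first alternative gives {\bf 2} or {\bf 3}. Let $gU=U$. If $g$ is a
reflection, then $T=\pm1$, and we are in case {\bf 1}. Otherwise $T$ is
not scalar, and only two possibilities remain, both with $n=2l$:
\begin{itemize}
\item $\F=\R$, $g$ is a complex structure, $\dim U=2d$ with $d=1,2$,
and $l\ge5$;
\item $\F=\C$, $g$ is a quaternionic structure, $\dim U=2$, and $l\ge3$.
\end{itemize}
The space $\m_{m-1}$ consists of the maps $U\to U^\perp$ anticommuting
with $g$. The ideal $\su_{l-d}$, respectively $\sp_{l-1}$, of
$\e_{m-1}$ acts on it nontrivially, and therefore lies in
$[\m_{m-1},\m_{m-1}]$. A comparison of ranks shows that it is not
isomorphic to an ideal of $\k_{m-1}$ or $\k_m$. This contradicts (b).

{\it Existence.} We construct $\h=\oplus\h_j$ with $\h_j\subset\e_j$.
Put $U_0=0$, and in case {\bf 1} put $U_{m+1}=\F^n$. Let $\h_j$ consist
of the elements of $\e_j$ that vanish on $U_{j+1}\cap U_j^\perp$. We
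use this definition for all $j$ in case {\bf 1}, and for $j\le m-2$ in
case {\bf 2}. The elements of $\m_j$ vanish on the same subspace, so
{\bf A} holds for these $j$.

In case {\bf 2} put $\h_m=\k_m$, and let $\h_{m-1}$ consist of the
elements of $\e_{m-1}$ that vanish on $(U+gU)^\perp$. The elements of
$\m_{m-1}$ map this subspace into $U\cap gU=0$, so {\bf A} holds. A
skew-Hermitian operator $y$ on $U$ commuting with $T$ extends to
$U+gU$ by $a+gb\mapsto ya+gyb$. Hence restriction identifies $\h_{m-1}$
with the algebra of all skew-Hermitian operators on $U$ or, for
$\F=\C$, possibly with its traceless part.

For $\F=\C$, in case {\bf 1} and in the traceless subcase of {\bf 2},
enlarge $\h_0$ by allowing its elements to be scalar on $U_1$. In all
cases we now have $\sum\dim\h_j=\sum_{j=1}^m\dim\k_j$ and
$\bigcap\h_j=0$. This is {\bf B}.

In case {\bf 3}, the elements of $\e_2$ that vanish on $(U+gU)^\perp$
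form a copy of $\u_2$, which contains $[\m_2,\m_2]$. Its centre is
spanned by the restriction of $\sigma g+g\sigma$ to $U+gU$, where
$\sigma$ is the reflection in $U$. The centre therefore commutes with
$\m_2$, and so $[\m_2,\m_2]\subset\su_2$. Take
$\h=\k_1\oplus\e_1\oplus\su_2\oplus\k_3$. Condition {\bf B} reduces to
the decomposition $\so_4=\so_3\oplus\su_2$. \qed

{\bf Remark.} Theorem 1.1 and Proposition 3.1 hold for $\so_6=\su_4$
and $\so_8$ as well. We have not tabulated the long chains of these two
algebras, where the special isomorphism and triality must be taken into
account.

\section{Compatible brackets}

Call a member of the pencil (\ref{pencil}), with $\lambda\in\C$,
{\it singular} if it is not semisimple.

{\bf Theorem 4.1.} Up to automorphisms of $\k$, the brackets compatible
with that of $\k$ are exactly the brackets of the following
subalgebras.

{\bf 1.} The subalgebras (\ref{W}) with $\h=\oplus_j(\h\cap\e_j)$ and
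with a twist satisfying
\begin{equation}\label{hom}
\chi(\lambda f+w_{\chi(f)})=B\chi(f),\qquad f\in W_0.
\end{equation}
Here $\lambda a=Ba+w_a$ is the decomposition of $\lambda a$, $a\in\a$,
in $\a\oplus W_0$. In particular $\chi=0$ is always allowed. The
singular members are $\lambda=p_0,\dots,p_m$.

{\bf 2.} The subalgebras $\{f\in P:f(q)\in\t_1\}$, where $P$
corresponds to a Coxeter automorphism $c$ at one nonreal point $q$, and
$\t_1$ is a complex subspace with $\g^c=\k^c\oplus\t_1$. The singular
members are $\lambda=q,\bar q$.

{\bf Proof.} We must find the factoring subalgebras with
$z^{-1}W\subset W$. For them $O=\R[z^{-1}]$. So type {\bf III} does not
occur, and we may take $\lambda=z^{-1}$ in Section 2. The only
equivalence used there is then an automorphism of $\k[[z]]$, which
changes the bracket by an automorphism of $\k$.

In type {\bf I}, if $\lambda W\subset W$, then $\widetilde W$ is the
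direct sum of its components at the $p_j$. The same is then true for
$\h=\widetilde W\cap\e$. For such $\h$ we have
$\lambda W_0\subset W_0$, and the condition $\lambda(f+\chi(f))\in W$
becomes (\ref{hom}). In type {\bf II} we have $W=\{f:f(q)\in\t_1\}$,
where $\t_1$ is a real complement to $\k^c$ in $\g^c$. Multiplication
by $\lambda$ multiplies $f(q)$ by $q$, so $\t_1$ must be complex.

A member is singular exactly when the Killing form of $W$ is not
unimodular at the corresponding point. At unmarked points $W$ and $P$
agree, and the form is unimodular. At a point of nontrivial monodromy
it is not unimodular on $P$, hence not on $W$. For $m=0$, the algebra
$W$ is a proper submodule of $P$ at $p_0$. \qed

For inner $c$, the second family corresponds to Samelson's
left-invariant complex structures on compact groups \cite{sam}.

{\bf Corollary 4.1.} A pencil through a compact exceptional Lie algebra
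has at most three singular members. For the algebras $\so_n$, $\su_n$,
$\sp_n$ of the second list in Theorem 3.1 it has at most $n$. On these
$\so_n$, every pencil with $n$ singular members is given by
$[x,y]'=xAy-yAx$ with a real symmetric matrix $A$.

{\bf Proof.} The number of singular members is $2$ or $m+1$. In case
{\bf 1} of Theorem 3.1 we have $m+1\le n$. In cases {\bf 2} and {\bf 3}
we have $2\le m-1\le\dim U\le n/2$, so $m+1\le n/2+2\le n$. The last
inequality is strict for $n\ge5$. Thus on $\so_n$ equality requires a
complete flag. Then $\a=0$ and $W=P$, and we are in the situation of
Example 1.4. \qed

{\bf Remark.} The Steklov type tops on $\so_n$ found in \cite{os3} come
from a reduction of the $\tilde A_3$ product of \cite{os1}. They
illustrate case {\bf 2} of Theorem 3.1, with $g$ a reflection.

\vspace{8mm} \centerline{\Large\bf Conclusion}
\medskip

We have classified the $r$-matrices of compact simple Lie algebras, and
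with them the pencils of Lie brackets that contain a compact simple
member. The discrete part of the answer is a sequence of involutions,
together with a triangular system of homomorphisms between simple
ideals. The continuous part consists of the points $p_j$, the abelian
part of $\h$, and the twist.

Several questions remain. One is to tabulate the long chains of $\so_6$
and $\so_8$. Another is to carry the method over to $\u_n$, in order to
find all the products of \cite{os1} that respect Hermitian conjugation.
Finally, each $r$-matrix of Theorem 1.1 gives commuting Hamiltonians on
$\k^*$. It would be interesting to read off from the chain when they
form a complete family, and to integrate the corresponding flows.

\end{document}
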